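\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\keywords{Bogomolov's question, algebraic foliations, Lagrangian fibrations}
\subjclass[2020]{32J27, 32M25, 32G05, 14J42}
\title[Algebraic transversals]{Kähler manifolds transverse to algebraic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bogomolov asked whether every compact complex manifold is a smooth transversal to an algebraic foliation on a projective manifold. We answer this positively for Kähler manifolds with a $K$-trivial fibration whose base and general fiber are projective, and in particular for all hyperkähler manifolds with a Lagrangian fibration. We then treat all complex surfaces of positive algebraic dimension, all Kummer surfaces, and Voisin's blown-up tori, which do not have the homotopy type of a projective manifold.
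\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Algebraic differential equations can define complex structures which are far from algebraic.

\begin{defn}
A compact complex manifold $X$ is an \emph{algebraic transversal} if there are a projective manifold $\bar Z$, a possibly singular algebraic foliation $\mathcal F$ on $\bar Z$, and a $C^\infty$-embedding $s\colon X\to\bar Z$ such that
\begin{enumerate}[(i)]
\item $s(X)$ avoids the singular set of $\mathcal F$, and
\item $ds$ induces a $\CC$-linear isomorphism $T_X\to s^*(T_{\bar Z}/\mathcal F)$.
\end{enumerate}
We call $\bar Z$ the \emph{ambient manifold}.
\end{defn}

Bogomolov \cite{Bog} asked whether every compact complex manifold is an algebraic transversal. Demailly and Gaussier \cite{DG} proved the analogous statement in which $\mathcal F$ is not required to be integrable. For the original question, the non-projective examples recorded in \cite{DG} are tori, Hopf and Calabi--Eckmann manifolds, and the LVMB manifolds of \cite{Mee} and \cite{Bos}. In all of them the leaves are the orbits of a vector group acting on the ambient manifold.

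In this article we study the question for Kähler manifolds. Deforming $X$ to a projective manifold is not sufficient, because we have to realize the given complex structure exactly. Our method is to find a deformation which reglues a fibration along commuting vector fields, and then to undo the regluing by an algebraic flat connection. In section~\ref{sec:twists} this leads to our main result:

\begin{thm}\label{thm:main}
Let $f\colon X\to B$ be a surjective holomorphic map with connected fibers from a compact Kähler manifold to a normal projective variety. Assume that the very general fiber is projective, and that one of the following holds:
\begin{enumerate}[(i)]
\item $K_X^{\otimes r}\cong f^*L$ for some $r>0$ and some line bundle $L$ on $B$;
\item $B$ is a curve and the canonical bundle of the general fiber is torsion.
\end{enumerate}
Then $X$ is an algebraic transversal, with ambient manifold of dimension $\dim X+\dim B$.
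\end{thm}

Case (i) includes every compact Kähler manifold with semiample canonical bundle whose Iitaka fibration has projective general fiber. It also gives simply connected examples:

\begin{thm}\label{thm:hk}
Let $X$ be an irreducible hyperkähler manifold of dimension $2n$ with a Lagrangian fibration over a normal projective variety. Then $X$ is an algebraic transversal, with ambient manifold of dimension $3n$.
\end{thm}

Our constructions are compatible with certain blow-ups, which we study in section~\ref{sec:pres}. Using this, we obtain two more results in section~\ref{sec:further}. The first reduces the question for Kähler surfaces to a single class:

\begin{thm}\label{thm:surf}
Let $S$ be a compact complex surface.
\begin{enumerate}[(i)]
\item If $S$ has algebraic dimension one, then $S$ is an algebraic transversal in a projective threefold.
\item If $S$ is Kähler, then $S$ is an algebraic transversal, except possibly when its minimal model is a K3 surface of algebraic dimension zero which is not a Kummer surface.
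\end{enumerate}
\end{thm}

The second shows that a Kähler transversal need not deform to a projective manifold:

\begin{thm}\label{thm:voisin}
Voisin's blown-up tori \cite{Voi04} are algebraic transversals. Hence in every even dimension $\ge4$ there is a Kähler algebraic transversal which is not homotopy equivalent to a projective manifold.
\end{thm}

These results do not settle Bogomolov's question in general. In particular, our method does not apply to a very general K3 surface.

The deformations we use go back to Kodaira's work on elliptic surfaces \cite{Kod}. They were developed by Lin \cite{Lin} for abelian fibrations over curves, by Verbitsky \cite{Ver} and Abasheva--Rogov \cite{AR} for Lagrangian fibrations, and by Hacon and Wang \cite{HW} for $K$-trivial fibrations. Proposition~\ref{prop:projtwist} below is a variant of these approximation results, and its proof follows the strategy of \cite{HW}. What we add is the passage from such deformations to algebraic foliations.

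\section{Presentations by algebraic foliations}\label{sec:pres}
It is convenient to work with a stronger notion which does not involve the choice of an embedding. Manifolds are connected, but submanifolds need not be.

\begin{defn}
A \emph{presentation} $(Z,U,p)$ of a compact complex manifold $X$ consists of a smooth quasi-projective variety $Z$, a subset $U\subset Z$ which is open in the Euclidean topology, and a surjective holomorphic submersion $p\colon U\to X$, such that
\begin{enumerate}[(i)]
\item the fibers of $p$ are contractible, and
\item on some non-empty open subset of $U$, the bundle $\ker dp$ agrees with an algebraic subsheaf of $T_Z$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:section}
If $X$ has a presentation $(Z,U,p)$, then $X$ is an algebraic transversal, with ambient manifold of dimension $\dim Z$.
\end{prop}
\begin{proof}
Let $\bar Z$ be a smooth projective compactification of $Z$. Extend the subsheaf in (ii) to $\bar Z$, and let $\mathcal F\subset T_{\bar Z}$ be its saturation. The manifold $U$ is connected, and the saturated subsheaves $\mathcal F|_U$ and $\ker dp$ agree on a non-empty open subset. They therefore agree on all of $U$. Thus $\mathcal F$ is integrable and has no singularities on $U$.

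A submersion is a microfibration, and a microfibration with contractible fibers is a Serre fibration \cite[Lemma~2.2]{Wei}; see also \cite{Mei}. So $p$ has a continuous section, and by approximation a smooth section $s$. The identity $p\circ s=\mathrm{id}$ shows that $s$ is an embedding. It also shows that $ds$ induces the inverse of the $\CC$-linear isomorphism $dp\colon s^*(T_{\bar Z}/\mathcal F)\to T_X$.
\end{proof}

\subsection{The torus case}\label{sub:torus}
We need the following form of the standard linear example. Let $A=V/\Lambda$ be a complex torus of dimension $n$, and put
\[G_A:=(\Lambda\otimes\CC)/\Lambda\cong(\CC^*)^{2n}.\]
The natural $\CC$-linear map $\Lambda\otimes\CC\to V$ is surjective, and its kernel meets $\Lambda\otimes\RR$ only in $0$. It therefore induces an exact sequence of complex Lie groups
\begin{equation}\label{eq:torus}
0\longrightarrow\CC^n\longrightarrow G_A\stackrel{p}{\longrightarrow}A\longrightarrow0.
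\end{equation}
The bundle $\ker dp$ is spanned by invariant vector fields, which are algebraic. Hence $(G_A,G_A,p)$ is a presentation of $A$. Note that $p$ is bijective on torsion points, and that a subtorus $A'\subset A$ gives an algebraic subtorus $G_{A'}\subset G_A$.

\subsection{Blow-ups}
The inverse image under $p$ of a submanifold is usually transcendental, so it cannot serve as the center of an algebraic blow-up. A smaller center is sufficient.

\begin{defn}
Let $(Z,U,p)$ be a presentation of $X$ and $Y\subset X$ a closed submanifold. A \emph{lift} of $Y$ is a smooth closed algebraic subset $Z_Y\subset Z$ such that $p$ restricts to a surjective submersion $Z_Y\cap U\to Y$ with contractible fibers.
\end{defn}

For example, any point of $p^{-1}(x)$ is a lift of the point $x\in X$.

\begin{prop}\label{prop:blowup}
Let $(Z,U,p)$ be a presentation of $X$, and let $Z_Y$ be a lift of a submanifold $Y$ of codimension $\ge2$. Let $\hat X\to X$ and $\sigma\colon\hat Z\to Z$ be the blow-ups along $Y$ and $Z_Y$. Then $p$ induces a presentation $(\hat Z,\hat U,\hat p)$ of $\hat X$. Here $\hat U$ consists of $U\setminus p^{-1}(Y)$ and those normal directions to $Z_Y\cap U$ whose image in $N_{Y|X}$ is non-zero.
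\end{prop}
\begin{proof}
On $\sigma^{-1}(U)$, the ideal generated by $(p\circ\sigma)^{-1}\mathcal I_Y$ is contained in the ideal of the exceptional divisor, and $\hat U$ is the locus where the two agree. So $\hat U$ is open, and $p\circ\sigma$ lifts to a holomorphic map $\hat p\colon\hat U\to\hat X$. Over $X\setminus Y$ this map coincides with $p$. In particular, $\ker d\hat p$ is algebraic on a non-empty open set.

Near a point of $Z_Y\cap U$ we can choose coordinates $(x,y,t,u)$ with
\[p(x,y,t,u)=(x,y),\qquad Y=\{x=0\},\qquad Z_Y=\{x=t=0\}.\]
Up to renumbering the $x_i$, a point of $\hat U$ on the exceptional divisor lies in the chart given by $x=x_1(1,x')$ and $t=x_1t'$. In this chart,
\[\hat p(x_1,x',y,t',u)=(x_1,x',y),\]
so $\hat p$ is a submersion.

Finally, let $y\in Y$ and let $\ell\subset N_{Y|X,y}$ be a line. The fiber of $\hat p$ over $(y,\ell)$ consists of the pairs $(z,\ell')$, where $z\in Z_Y\cap p^{-1}(y)$ and $\ell'\subset N_{Z_Y|Z,z}$ is a line mapping onto $\ell$. This is a bundle of affine spaces over $Z_Y\cap p^{-1}(y)$, so it is contractible.
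\end{proof}

\section{Twists of fibrations: foliations and projectivity}\label{sec:twists}
Let $f\colon X\to B$ be a surjective holomorphic map from a compact complex manifold to a projective variety. We consider the coherent sheaf
\[\fa:=f_*T_{X/B}\]
of vector fields annihilating $f^{-1}\OO_B$. These fields are complete, since the fibers of $f$ are compact. We assume that $\fa$ is \emph{abelian}, that is, that its local sections commute.

Represent a class $\xi\in H^1(B,\fa)$ by a cocycle $(\xi_{ij})$ on an open cover $(B_i)$. The time-one flows $\exp(\xi_{ij})$ satisfy the cocycle condition. So we can glue the manifolds $f^{-1}(B_i)$ by the rule
\[(x,j)\sim(\exp(\xi_{ij})(x),i).\]
The result is a compact complex manifold $X^\xi$ over $B$, the \emph{twist} of $X$ by $\xi$. Up to isomorphism it depends only on $\xi$. It has the same fibers as $X$ and the same sheaf $\fa$, and $(X^\xi)^{-\xi}\cong X$.

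The following proposition relies on Jouanolou's device \cite{Jou} of replacing a projective variety by an affine one.

\begin{prop}\label{prop:twistpres}
Let $g\colon Y\to B$ be a surjective morphism of projective varieties, with $Y$ smooth and $\fa=g_*T_{Y/B}$ abelian. Then every twist $Y^\xi$ has a presentation $(Z,Z,p)$ with $\dim Z=\dim Y+\dim B$.
\end{prop}
\begin{proof}
Let $m:=\dim B$ and choose a finite morphism $B\to\PP_m$. The variety
\[Q:=\{\,([z],[w])\in\PP_m\times\PP_m\mid \textstyle\sum_k z_kw_k\ne0\,\}\]
is affine, and the first projection makes it a Zariski locally trivial $\CC^m$-bundle over $\PP_m$. Hence $B':=B\times_{\PP_m}Q$ is affine, and $\rho\colon B'\to B$ is a $\CC^m$-bundle. We put
\[Z:=Y\times_BB'.\]
The projection $q\colon Z\to Y$ is again a $\CC^m$-bundle, so $Z$ is a smooth quasi-projective variety of the required dimension.

By GAGA, $\xi$ is represented by an algebraic cocycle $(\xi_{ij})$ on an affine cover $(B_i)$ which trivializes $\rho$. Since $B'$ is affine, there are algebraic sections $h_i$ of $\rho^*\fa$ over $\rho^{-1}(B_i)$ with
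\[\rho^*\xi_{ij}=h_i-h_j.\]
Sections of $\rho^*\fa$ define complete vector fields on $Z$, vertical over $B'$. They commute, because the bracket of vertical fields is $\OO_{B'}$-bilinear. Therefore
\[q\circ\exp(h_i)=\exp(\xi_{ij})\circ q\circ\exp(h_j),\]
and the maps $q\circ\exp(h_i)$ glue to a holomorphic map $p\colon Z\to Y^\xi$. Over $B_i$, it differs from $q$ by a biholomorphism. So $p$ is a surjective submersion with fibers $\CC^m$.

It remains to compute $\ker dp$. Write $\rho^{-1}(B_i)=B_i\times\CC^m$, with coordinates $t_1,\dots,t_m$ on the second factor. Then $h_i=h(t)$ is a polynomial in $t$ with coefficients in $\Gamma(B_i,\fa)$, and $p(y,t)=\exp(h(t))(y)$. As the coefficients commute,
\[\frac{\partial p}{\partial t_k}(y,t)=d\exp(h(t))_y\Bigl(\frac{\partial h}{\partial t_k}(t)(y)\Bigr).\]
Thus $\ker dp$ is spanned by the algebraic vector fields
\[\frac{\partial}{\partial t_k}-\frac{\partial h}{\partial t_k},\qquad k=1,\dots,m.\qedhere\]
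\end{proof}

For the rest of this section, $f\colon X\to B$ is as in Theorem~\ref{thm:main}. Our aim is to find a projective twist of $X$. Put $d:=\dim X-\dim B$. If $d=0$, then $X$ is Kähler and Moishezon, hence projective, so we assume $d>0$.

Let $B^\circ\subset B$ be a smooth dense Zariski open subset over which $f$ is smooth, and over which $\fa$ and the sheaves $R^qf_*\OO_X$ are locally free and commute with base change. Let $F$ be a very general fiber over $B^\circ$.

In both cases of the theorem, the general fiber has torsion canonical bundle. By Yau's theorem and Bochner's principle, its holomorphic vector fields and one-forms are parallel for the Ricci-flat metric in any given Kähler class. It follows that $\fa$ is abelian. It also follows that contraction with any Kähler class of $F$ is an isomorphism
\begin{equation}\label{eq:bochner}
H^0(F,T_F)\longrightarrow H^1(F,\OO_F).
\end{equation}

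\begin{lem}\label{lem:ample}
There is a class $\lambda_0\in H^2(X,\QQ)$ whose restriction to $F$ is ample.
\end{lem}
\begin{proof}
Let $\kappa$ be a Kähler class on $X$. Since $F$ is projective, hard Lefschetz shows that curves span the Hodge classes in $H^{2d-2}(F,\QQ)$, and that this space pairs perfectly with $\NS(F)_\QQ$. So there is a unique $\kappa'\in\NS(F)_\RR$ with $\kappa'\cdot C=\kappa\cdot C$ for all curves $C\subset F$. If $H$ is ample, then $\kappa|_F-\varepsilon H$ is Kähler for small $\varepsilon>0$. Hence $\kappa'-\varepsilon H$ is nef and $\kappa'$ is ample.

As $F$ is very general, the monodromy action of $\pi_1(B^\circ)$ preserves the spaces of Hodge classes of $F$. It fixes $\kappa|_F$, and so it fixes $\kappa'$. The invariant part of $\NS(F)_\RR$ is defined over $\QQ$, so it contains a rational ample class.

We conclude by Deligne's invariant cycle theorem \cite[4.1.1]{Del}, in its version for compact Kähler manifolds: the monodromy invariants in $H^2(F,\QQ)$ are the image of $H^2(X,\QQ)$.
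\end{proof}

We fix such a class $\lambda_0$ and let $\alpha\in H^{1,1}(X,\RR)$ be its $(1,1)$-component. Then $\alpha|_F=\lambda_0|_F$, but $\alpha$ need not be Kähler on $X$. For any $\beta\in H^1(X,\Omega^1_X)$, contraction with $\beta$ defines a homomorphism
\[c_\beta\colon\fa\longrightarrow R^1f_*\OO_X.\]

\begin{lem}\label{lem:contract}
The sheaf $R^2f_*\OO_X$ is torsion-free, and $c_\alpha$ induces a surjection $H^1(B,\fa)\to H^1(B,R^1f_*\OO_X)$.
\end{lem}
\begin{proof}
By \eqref{eq:bochner}, the map $c_\alpha$ is generically an isomorphism.

In case (i) we use \cite[Lemma~2.1]{HW}. Under the hypothesis $K_X^{\otimes r}\cong f^*L$, it states that all $R^qf_*\OO_X$ are torsion-free and that $c_\kappa$ is an isomorphism for a Kähler class $\kappa$ on $X$. Consider the endomorphism $u:=c_\kappa^{-1}c_\alpha$ of the torsion-free sheaf $\fa$. The coefficients of its characteristic polynomial are holomorphic outside a subset of codimension $\ge2$ in $B$. As $B$ is normal and compact, they are constant. The determinant is non-zero, so $u$ is invertible by the Cayley--Hamilton theorem. Thus $c_\alpha$ is an isomorphism.

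In case (ii), $c_\alpha$ is injective and its cokernel has finite support, which gives the surjectivity. The sheaves $R^qf_*K_X$ are torsion-free by Takegoshi's theorem \cite{Tak}, hence locally free on the smooth curve $B$. By relative duality, the sheaves $R^qf_*\OO_X$ are locally free as well.
\end{proof}

The next lemma uses integration along the fibers, as in \cite{HW}, to remove classes coming from the base.

\begin{lem}\label{lem:proj}
Let $g\colon Y\to B$ be a twist of $X$ which is Kähler. Assume that there is a class $\lambda\in H^2(Y,\QQ)$ such that $\lambda|_F$ is ample and $\lambda^{0,2}\in g^*H^2(B,\OO_B)$. Then $Y$ is projective.
\end{lem}
\begin{proof}
Choose a projective resolution $\tilde B\to B$ and a smooth Kähler modification $\tilde Y\to Y$, both isomorphisms over $B^\circ$, such that $g$ lifts to $\tilde g\colon\tilde Y\to\tilde B$. The pull-back of $\lambda$ has the form
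\[\tilde\lambda=\gamma+\tilde g^*\beta,\qquad\gamma\in H^{1,1}(\tilde Y,\RR),\quad\beta\in H^2(\tilde B,\RR).\]
Put $e:=\int_F\lambda^d$, a positive rational number. Since $\tilde g_*(\gamma^j)=0$ for $j<d$, the projection formula gives
\[\tilde g_*(\tilde\lambda^{d+1})=\tilde g_*(\gamma^{d+1})+(d+1)e\beta.\]
Hence the rational class
\[\tilde\lambda-\frac{\tilde g^*\tilde g_*(\tilde\lambda^{d+1})}{(d+1)e}
=\gamma-\frac{\tilde g^*\tilde g_*(\gamma^{d+1})}{(d+1)e}\]
is of type $(1,1)$. A multiple of it is the class of a line bundle $M$ which is ample on $F$.

For large $k$, the meromorphic map $\tilde Y\dashrightarrow\PP(\tilde g_*M^{\otimes k})$ is an embedding near $F$. Its target is projective by GAGA. So $Y$ is Moishezon, and being Kähler it is projective.
\end{proof}

\begin{prop}\label{prop:projtwist}
There is a class $\xi\in H^1(B,\fa)$ such that $X^\xi$ is projective.
\end{prop}
\begin{proof}
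Choose cocycles representing a basis of $H^1(B,\fa)$. Twisting by their linear combinations gives a smooth family of manifolds $f_\xi\colon X^\xi\to B$ over a ball $T\subset H^1(B,\fa)$ around $0$. Its Kodaira--Spencer map at $0$ is the natural map $H^1(B,\fa)\to H^1(X,T_X)$. After shrinking $T$, all $X^\xi$ are Kähler.

We identify the groups $H^2(X^\xi,\QQ)$ with $H^2(X,\QQ)$. The family contains $F\times T$, so
\[W:=\ker\bigl(H^2(X,\QQ)\to H^2(F,\QQ)\bigr)\]
defines a subvariation of Hodge structure. Its components $W_\xi^{0,2}$ form a holomorphic vector bundle on $T$, which we trivialize.

A class in $W$ vanishes on every fiber over $B^\circ$. Since $R^2f_*\OO_X$ is torsion-free, this shows that
\[W_0^{0,2}=\ker\bigl(H^2(X,\OO_X)\to H^0(B,R^2f_*\OO_X)\bigr).\]
The Leray spectral sequence therefore gives an exact sequence
\begin{equation}\label{eq:leray}
H^2(B,\OO_B)\stackrel{f^*}{\longrightarrow}W_0^{0,2}\longrightarrow H^1(B,R^1f_*\OO_X).
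\end{equation}

For $w\in W_\RR$, the class $\alpha+w$ restricts to a $(1,1)$-class on $F$. Its $(0,2)$-component on $X^\xi$ thus lies in $W_\xi^{0,2}$, and we can define a smooth map
\[\Psi\colon T\times H^2(B,\OO_B)\times W_\RR\to W_0^{0,2},\qquad
(\xi,b,w)\mapsto(\alpha+w)^{0,2}_\xi-f_\xi^*b.\]
We have $\Psi(0,0,0)=0$. By Griffiths' formula for the derivative of the period map, the derivative of $\Psi$ at the origin in the direction $\xi$ is, up to sign, the contraction of $\xi$ with $\alpha$. The image of this contraction in $H^1(B,R^1f_*\OO_X)$ is $\pm c_\alpha(\xi)$, by multiplicativity of the Leray spectral sequence. Lemma~\ref{lem:contract} and \eqref{eq:leray} now show that the derivative of $\Psi$ with respect to $(\xi,b)$ is surjective at the origin.

By the implicit function theorem, for every sufficiently small $w$ there is a pair $(\xi,b)$ with $\Psi(\xi,b,w)=0$. Since $\alpha+W_\RR=\lambda_0+W_\RR$, we can choose $w$ such that $\lambda:=\alpha+w$ is rational. Lemma~\ref{lem:proj} applies to $X^\xi$ and $\lambda$.
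\end{proof}

The first two theorems follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:projtwist}, some twist $Y=X^\xi$ is projective. The map $Y\to B$ is algebraic by Chow's theorem, and $X\cong Y^{-\xi}$. We conclude by Propositions \ref{prop:twistpres} and \ref{prop:section}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hk}]
Since $K_X$ is trivial, it suffices by Theorem~\ref{thm:main} to know that a smooth fiber $F$ is projective. We recall Voisin's argument for this. The symplectic form spans $H^{2,0}(X)$ and vanishes on $F$. So the image of $H^2(X,\RR)$ in $H^2(F,\RR)$ consists of $(1,1)$-classes. This image is defined over $\QQ$ and contains a Kähler class, hence it contains a rational one.
\end{proof}

\section{Further results}\label{sec:further}
\subsection{Surfaces}
Two types of surfaces in Theorem~\ref{thm:surf} need a separate argument.

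\begin{lem}\label{lem:odd}
A minimal elliptic surface $S$ with odd first Betti number has a presentation of dimension three.
\end{lem}
\begin{proof}
By the classification of elliptic surfaces (see \cite[Chapters I and II]{FM}), $S$ is obtained from a product $C\times E$, with $E$ an elliptic curve, by logarithmic transformations. In particular, $E$ acts on $S$, and $S$ is a principal $E$-bundle over an orbifold curve $\mathcal C$ with underlying curve $C$.

Sequence \eqref{eq:torus} gives an exact sequence of sheaves of holomorphic maps
\[0\longrightarrow\OO_{\mathcal C}\longrightarrow\OO_{\mathcal C}(G_E)\longrightarrow\OO_{\mathcal C}(E)\longrightarrow0.\]
As $H^2(\mathcal C,\OO_{\mathcal C})=H^2(C,\OO_C)=0$, the bundle $S$ is induced by a principal $G_E$-bundle $Z\to\mathcal C$. The map $p\colon Z\to S$ is a principal $\CC$-bundle, so $Z$ is a manifold.

Since $G_E\cong(\CC^*)^2$, the bundle $Z$ is given by two orbifold line bundles, and thus by two $\QQ$-divisors $D_1$, $D_2$ on $C$. Explicitly,
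\[Z=\Spec_C\bigoplus_{(a,b)\in\mathbb Z^2}\OO_C(\lfloor aD_1+bD_2\rfloor).\]
So $Z$ is quasi-projective and $G_E$ acts algebraically on it. The bundle $\ker dp$ is spanned by a vector field of this action, and is therefore algebraic.
\end{proof}

\begin{lem}\label{lem:kummer}
The Kummer surface of any two-dimensional complex torus $A$ has a presentation.
\end{lem}
\begin{proof}
The two-torsion subgroup $G_A[2]$ is a lift of $A[2]$. Blowing up both, we obtain from Proposition~\ref{prop:blowup} a presentation $(\hat G,\hat U,\hat p)$ of $\hat A$. It is equivariant for the involutions $\iota$ induced by inversion. On both $\hat G$ and $\hat A$, the fixed locus of $\iota$ is the exceptional divisor, so both quotients are smooth.

Near a fixed point of $\hat A$, choose coordinates with $\iota(x,y)=(-x,y)$. Near any point above it, their pull-backs extend to coordinates $(x,y,t)$ on $\hat U$ with $t$ invariant. The induced map $\hat U/\iota\to\hat A/\iota$ is then given by $(x^2,y,t)\mapsto(x^2,y)$. So it is a submersion, and it has the same fibers as $\hat p$. Finally, the invariant algebraic foliation on $\hat G$ descends to the quotient of the locus where $\iota$ acts freely.
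\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
Points always have lifts. By Propositions \ref{prop:section} and \ref{prop:blowup}, it therefore suffices to construct presentations for minimal surfaces.

If $a(S)=1$, then $S$ is elliptic. When $b_1(S)$ is even, $S$ is Kähler, and Propositions \ref{prop:projtwist} and \ref{prop:twistpres} give a presentation of dimension three. When $b_1(S)$ is odd, we use Lemma~\ref{lem:odd}. This proves (i).

If $a(S)=2$, then $S$ is projective and the identity is a presentation. A minimal Kähler surface with $a(S)=0$ is a torus or a K3 surface. So (ii) follows from (i), section~\ref{sub:torus} and Lemma~\ref{lem:kummer}.
\end{proof}

\subsection{Voisin's manifolds}
We recall the construction from \cite{Voi04}. Let $T$ be a complex torus of dimension $n\ge2$ with an endomorphism $\varphi$. Assume that the characteristic polynomial of $\varphi$ on $H_1(T,\mathbb Z)$ has no real roots and has the symmetric group on $2n$ letters as its Galois group. In $A:=T\times T$, consider the subtori
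\[A_1=T\times0,\quad A_2=0\times T,\quad A_3=\{(x,x)\},\quad A_4=\{(x,\varphi(x))\}.\]
Any two of them meet transversally in finitely many points. Let $P$ be the set of all these points. First blow up $P$, and then blow up the strict transforms $\hat A_i$, which are disjoint. Voisin proves that the resulting Kähler manifold $X$ does not have the integral cohomology ring of a projective manifold.

\begin{proof}[Proof of Theorem~\ref{thm:voisin}]
Let $p\colon G\to A$ be the presentation from section~\ref{sub:torus}, and put $G_i:=G_{A_i}\subset G$. The set $P$ consists of torsion points, so it has a unique lift $P'\subset G$ consisting of torsion points. The map $p$ identifies $P'\cap G_i$ with $P\cap A_i$.

For $i\ne j$, the lattices of $A_i$ and $A_j$ span complementary rational subspaces. Hence $G_i$ and $G_j$ meet transversally in a finite group, which is contained in $P'$.

Let $(\hat G,\hat U,\hat p)$ be the presentation obtained by applying Proposition~\ref{prop:blowup} to $P$ and $P'$. The strict transforms $\hat G_i\subset\hat G$ are smooth and disjoint. By the description of $\hat U$, the restriction of $\hat p$ to $\hat G_i\cap\hat U$ is exactly the presentation of $\hat A_i$ obtained from $G_i\to A_i$ by blowing up $P'\cap G_i$ and $P\cap A_i$.

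Thus $\bigcup_i\hat G_i$ is a lift of $\bigcup_i\hat A_i$. A second application of Proposition~\ref{prop:blowup} gives a presentation of $X$, and Proposition~\ref{prop:section} completes the proof.
\end{proof}

\end{document}
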